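\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\spr}{\operatorname{sp}}

\title{The discrepancy of an arbitrary subgraph of the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an $n$-vertex graph $F$, let $t(F)$ be the largest $t$ such that every 2-coloring of $K_n$ contains a copy of $F$ in which one color exceeds the other by at least $t$ edges. We give an explicit formula that determines $t(F)$, for every graph $F$, up to a factor of $O(\sqrt{\log n})$ and an additive constant. For maximum degree below $n/2$, it implies that $t(F)$ lies between $\Omega(\sum_v\sqrt{d(v)})$ and $O(\sqrt{\log n}\sum_v\sqrt{d(v)})$. We deduce the order of magnitude of the least value of $t(F)$ under any given bounds on the minimum and maximum degree. This solves a problem of Christoph, Gishboliner and Krivelevich, and contains both of their general lower bounds.

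Finally, we show that no formula in terms of the degrees can improve the factor $\sqrt{\log n}$. Under the Small-Set Expansion Hypothesis, it is hard to approximate $t(F)$ within any constant factor.
\end{abstract}

\section{Introduction}

Given a coloring $f:E(K_n)\to\{\pm1\}$, the \emph{discrepancy} of a subgraph is the absolute value of the sum of $f$ over its edges. For an $n$-vertex graph $F$, let $t(F)$ be the largest $t$ such that every coloring has a copy of $F$ with discrepancy at least $t$. Graphs on fewer vertices are included by adding isolated vertices.

The first results on $t(F)$ concern particular families. Erd\H{o}s and Spencer \cite{ES72,ES74} treated cliques, and Erd\H{o}s, F\"uredi, Loebl and S\'os \cite{EFLS} treated spanning trees. Bollob\'as and Scott \cite{BS} studied the overlap of two graphs on the same vertex set; their results give $t(F)=\Omega(n^{3/2})$ when the density of $F$ is bounded away from $0$ and $1$. For more recent work in these directions, see \cite{BCJP,CCGL,LTY} and the references in \cite{CGK}.

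The closest work to ours is that of Christoph, Gishboliner and Krivelevich \cite{CGK}. They proved that if $\Delta(F)\le(1-\eps)n$, then $t(F)=\Omega(\eps n)$ when $F$ has no isolated vertices, and $t(F)=\Omega(\sqrt{\eps d}\,n)$ when $F$ is $d$-regular. They also asked for an estimate of $t(F)$ that is valid for all graphs. Our main result gives such an estimate.

Vertices of very large degree need special care, since a spanning star has $t(F)\le2$. We deal with them through the following definition.

\begin{definition}[reduced graph]\label{def:reduced}
A vertex of an $n$-vertex graph is \emph{heavy} if its degree is at least $n/2$. Let $F_0=F$ if $F$ has at most $n/2$ heavy vertices, and let $F_0=\overline F$ otherwise. Let $S$ be the set of heavy vertices of $F_0$. The \emph{reduced graph} $F^*$ is obtained from $F_0$ by exchanging edges and non-edges between $S$ and $V(F)\setminus S$, and making $S$ a clique.
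\end{definition}

Note that $F^*=F$ whenever $\Delta(F)<n/2$. All logarithms are natural.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that the following holds for all large enough $n$. Let $F$ be any $n$-vertex graph, and let $d_1\ge\dots\ge d_n$ be the degrees of $F^*$. Then
\[
c\sum_{i=1}^n\min\Big\{d_i,\sqrt{d_i\log(en/i)}\Big\}\le t(F)\le C\sum_{i=1}^n\min\Big\{d_i,\sqrt{d_i\log(en)}\Big\}+3.
\]
In particular, $c\sum_i\sqrt{d_i}\le t(F)\le C\sqrt{\log(en)}\sum_i\sqrt{d_i}+3$.
\end{theorem}

The logarithm in the lower bound is needed to answer Problem 4.1 of \cite{CGK}. That problem asks for $t(\eps,\delta,n)$, the minimum of $t(F)$ over all $n$-vertex graphs with minimum degree at least $\delta$ and maximum degree at most $(1-\eps)n$. We determine it in the whole range, and $\eps$ may depend on $n$.

\begin{theorem}\label{thm:mindeg}
Let $n$ be large enough, let $\delta\ge1$ be an integer, let $\eps\ge2/n$, and suppose that some $n$-vertex graph has all its degrees in $[\delta,(1-\eps)n]$. Put $a=\min\{\delta,\eps n\}$ and $b=\max\{\delta,\eps n\}$. Then, with absolute implied constants,
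\[
t(\eps,\delta,n)=\Theta\Big(b\cdot\min\Big\{a,\sqrt{a\log(en/b)}\Big\}\Big).
\]
\end{theorem}

Thus $t(\eps,\delta,n)=\Theta_\eps(n\sqrt\delta)$ for fixed $\eps$. The case $\delta=1$ is Theorem 1.1 of \cite{CGK}, and the case $\delta=(1-\eps)n$ implies their Theorem 1.2. In particular, regularity is not needed for the bound $\Omega(n\sqrt d)$.

It is also shown in \cite{CGK} that $t(F)$ can stay linear in $n$ for average degree of order $n^{1/3}/\log^{4/3}n$, and the authors ask what happens above this value. The next theorem shows that the threshold is $n^{1/3}/\log^{2/3}n$.

\begin{theorem}\label{thm:avgdeg}
Fix $0<\eps\le1/2$, and let $1\le d\le n/10$ with $n$ large enough. The minimum of $t(F)$ over $n$-vertex graphs with no isolated vertices, maximum degree at most $(1-\eps)n$ and average degree at least $d$ is
$\Theta_\eps\big(n+(dn)^{3/4}\sqrt{\log(en/d)}\big)$.
\end{theorem}

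We turn to graphs with small components, for which the upper bound of Theorem \ref{thm:main} is the truth.

\begin{theorem}\label{thm:components}
There is an absolute constant $c_0\in(0,1]$ such that the following holds for all large enough $n$. If every component of an $n$-vertex graph $F$ has at most $k\le n/2$ vertices, then
\[
t(F)\ge c_0\sum_{v}\min\Big\{d(v),\sqrt{d(v)\log(en/k)}\Big\}.
\]
For $K_k$-factors with $2\le k\le n/2$, this is tight up to an absolute constant factor.
\end{theorem}

So $t(F)$ is determined up to a constant factor whenever the components have at most $n^{0.99}$ vertices, say. This covers all $H$-factors with $H$ of at most this order.

Both bounds of Theorem \ref{thm:main} are therefore attained, even for the same degree sequence. Let $\log n\le d\le n^{0.99}$ with $d+1$ dividing $n$. A $K_{d+1}$-factor has $t(F)=\Theta(n\sqrt{d\log n})$, while a $d$-regular graph with optimal spectral expansion has $t(F)=\Theta(n\sqrt d)$ (see \cite{CGK} or Section \ref{sec:mindeg}).

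One would still like a formula, depending on more than the degrees, that gives $t(F)$ up to a constant factor for every $F$. We do not obtain one. Our last result is conditional evidence that no efficiently computable one exists.

\begin{theorem}\label{thm:hard}
Assume the Small-Set Expansion Hypothesis of \cite{RS}. Then for every constant $K$, approximating $t(F)$ within a factor of $K$ is NP-hard under randomized polynomial-time reductions.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}

We begin with an outline of the lower bound. Take two families of disjoint vertex pairs in $F$, and map them onto two such families in $K_n$. Switching the pairs of the first family, of the second, or of both, gives four copies of $F$. In their alternating sum, all that survives is the inner product of a matrix $A$, depending on $F$, with a matrix $B$, depending on the coloring. We are free to permute the rows and columns of $A$ and to change their signs. Random signs already give $\Omega(\sum_i\sqrt{d_i})$.

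To gain the logarithms, let $h$ be the size of a largest cluster of similar rows of $B$. We place the $h$ vertices of highest degree on this cluster, where there is almost no cancellation. Every later vertex $i$ chooses the best row from a private pool of up to $(n/i)^{1/4}$ dissimilar rows.

Switching pairs of vertices is the basic tool of \cite{BS,CGK}, and alternating sums over random pairings appear in \cite{KST}. The use of random signs goes back to Littlewood's mixed-norm inequality. Gaining a logarithm by choosing among many candidates is an idea from \cite{ES74,MNS}.

Throughout, $n$ is large enough. We write $P\gtrsim Q$ if $P\ge cQ$ for a constant $c>0$ that depends at most on the parameters $\alpha,\gamma$ below. For $x\ge0$ and $0<y\le n$, put
\[
g(x,y)=\min\big\{x,\sqrt{x\log(en/y)}\big\}.
\]
For an $n$-vertex graph $H$ with degrees $d_1\ge\dots\ge d_n$, put $\Psi(H)=\sum_ig(d_i,i)$. The function $g$ is nondecreasing in $x$ and nonincreasing in $y$, while $y\,g(x,y)$ is nondecreasing in $y$. Moreover,
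\begin{equation}\label{eq:concave}
g(x,y)\ge\frac{x}{x'}\,g(x',y)\qquad\text{for }0\le x\le x',\ x'>0.
\end{equation}
Since $\sum_{i=1}^n\log(en/i)\le2n$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\sum_{i=1}^ng(x_i,i)\le\Big(2n\sum_{i=1}^nx_i\Big)^{1/2}.
\end{equation}

We identify graphs with the indicator functions of their edge sets. With $F_0,S$ as in Definition \ref{def:reduced}, put $s=|S|$ and
\[
w(uv)=F_0(uv)-\mathbf 1_S(u)-\mathbf 1_S(v).
\]
The support of $w$ is exactly $E(F^*)$. On this support, $w$ equals $1$ outside $S$, equals $-1$ between $S$ and its complement, and lies in $\{-1,-2\}$ inside $S$.

No vertex is heavy in both $F$ and $\overline F$, so $s\le n/2$. Hence $F_0$ has density at most $3/4$. Directly from the definition,
\begin{equation}\label{eq:reduced}
\Delta(F^*)<n/2+s,\qquad sn\le4e(F_0),\qquad e(F^*)\le e(F_0)+sn\le5e(F_0).
\end{equation}
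We also have $e(F^*)\le5e(F)$, because $e(F)>n^2/8$ when $F_0=\overline F$.

For $G\subseteq K_n$, let $\spr(F,G)$ be the largest difference between the values of $|E(F')\cap E(G)|$ for two copies $F'$ of $F$ in $K_n$. The lower bound will follow from the next statement.

\begin{theorem}\label{thm:spread}
Fix $0<\alpha\le1/2$. If $G\subseteq K_n$ has density in $[\alpha,1-\alpha]$, then $\spr(F,G)\gtrsim\Psi(F^*)$ for every $n$-vertex graph $F$.
\end{theorem}

\subsection{Discrepancy through switching}

For a function $H$ on pairs of vertices and distinct vertices $u,u',v,v'$, write
\[
H[uu';vv']=H(uv)-H(u'v)-H(uv')+H(u'v').
\]
A \emph{frame} is a collection of pairwise disjoint ordered pairs of vertices, divided into \emph{rows} $(u_i,u_i')$ and \emph{columns} $(v_j,v_j')$. Its \emph{matrix} in $H$ has the entries $H[u_iu_i';v_jv_j']$. If $H$ is a graph, these lie in $\{0,\pm1,\pm2\}$. The matrices of a frame in $F$, in $F_0$ and in $w$ agree up to a global sign.

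For matrices $A=(a_{ij})_{i\in I,j\in J}$ and $B=(b_{xy})_{x\in X,y\in Y}$, define
\[
[A,B]=\max\sum_{i\in I'}\sum_{j\in J'}\sigma_i\tau_j\,a_{ij}\,b_{\phi(i)\psi(j)}.
\]
The maximum is over subsets $I'\subseteq I$ and $J'\subseteq J$, injections $\phi:I'\to X$ and $\psi:J'\to Y$, and signs $\sigma_i,\tau_j\in\{\pm1\}$.

\begin{lemma}\label{lem:switch}
If $A$ is the matrix of a frame in $F$ and $B$ is the matrix of a frame in $G$, then $\spr(F,G)\ge\frac12[A,B]$.
\end{lemma}

\begin{proof}
Reversing a pair negates its row or column. So after deleting, relabeling and reversing pairs, we may assume that the two frames have the same index sets and that $[A,B]=\sum_{i,j}a_{ij}b_{ij}$.

Let $\pi:V(F)\to V(K_n)$ be a bijection taking each pair of the first frame to the corresponding pair of the second, in order. Let $\rho$ exchange $u_i$ and $u_i'$ for all $i$, and let $\rho'$ exchange $v_j$ and $v_j'$ for all $j$. Writing $N(\pi)=\sum_eF(e)G(\pi e)$, consider
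\[
N(\pi)-N(\pi\rho)-N(\pi\rho')+N(\pi\rho\rho').
\]
Since $\rho$ and $\rho'$ commute, a pair $e$ fixed by either of them contributes zero. Every other $e$ joins some $\{u_i,u_i'\}$ to some $\{v_j,v_j'\}$, and the four such pairs together contribute $a_{ij}b_{ij}$. So the displayed quantity equals $[A,B]$. It is also at most $2\spr(F,G)$.
\end{proof}

\subsection{Setting up the host graph}

\begin{definition}[$\gamma$-rich]
A matrix with entries in $\{0,\pm1,\pm2\}$ and with at most $n$ rows and $n$ columns is \emph{$\gamma$-rich} if it has at least $\gamma n$ rows, and every row has at least $\gamma n$ nonzero entries.
\end{definition}

\begin{lemma}\label{lem:host}
Let $G$ be an $n$-vertex graph with density in $[\alpha,1-\alpha]$. For uniformly random distinct vertices $x,x',y,y'$, we have $G[xx';yy']\ne0$ with probability at least $\alpha^2/10^4$. Moreover, some frame in $G$ has a $\gamma$-rich matrix, where $\gamma=\alpha^2/10^5$.
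\end{lemma}

\begin{proof}
Choose four disjoint pairs of vertices at random. With probability at least $\alpha^2/4-O(1/n)\ge\alpha^2/5$, the first two are edges and the last two are non-edges. We claim that in this event some quadruple of the eight vertices has a nonzero value.

Suppose not. Then on any four of these vertices, the three perfect matchings contain equally many edges of $G$. So the ends $a_1,\dots,a_4$ of the two edges form a clique, and the ends $b_1,\dots,b_4$ of the two non-edges form an independent set. It follows that $G(a_ib_i)+G(a_jb_j)=G(a_ia_j)+G(b_ib_j)=1$ for $i\ne j$. Summing over $1\le i<j\le3$ shows that $3$ is even, a contradiction.

There are $1680$ ordered quadruples among eight vertices, so the first assertion follows. Put $p=\alpha^2/10^4$ and $m=\lfloor n/4\rfloor$. By averaging, some frame with $m$ rows and $m$ columns has at least $pm^2$ nonzero entries. At least $pm/2\ge\gamma n$ of its rows have at least $pm/2$ nonzero entries each. Keep only these rows.
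\end{proof}

\subsection{The main lemma}

We need Talagrand's version of the Sudakov minoration for random signs; see also \cite[Section 2]{BL}.

\begin{theorem}[\cite{Tal}]\label{thm:sudakov}
There is an absolute constant $L$ with the following property. Let $t_1,\dots,t_N\in\mathbb R^J$ satisfy $\|t_l-t_{l'}\|_2\ge a$ for $l\ne l'$, and $\|t_l\|_\infty\le b$ for all $l$. If $\tau\in\{\pm1\}^J$ is uniformly random, then
$\E\max_l\langle\tau,t_l\rangle\ge L^{-1}\min\{a\sqrt{\log N},\,a^2/b\}$.
\end{theorem}

\begin{lemma}\label{lem:main}
Fix $0<\gamma<1$. For every $\gamma$-rich matrix $B$ there is an integer $1\le h\le n$ such that the following holds. Let $A=(a_{ij})_{i\in I,j\in J}$ have entries in $\{0,\pm1,\pm2\}$, where $I\subseteq[n]$ and $|I|,|J|\le\gamma n$. Let $z_i$ be the number of nonzero entries in row $i$. Then
\begin{enumerate}
\item $[A,B]\gtrsim\sum_{i\in I}\sqrt{z_i}$;
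\item $[A,B]\gtrsim\sum_{i\in I,\,i>h}g(z_i,i)$;
\item if $|I|\le h$, then $[A,B]\ge\frac12\big|\sum_{i,j}a_{ij}\big|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ and $Y$ index the rows and columns of $B$. Call two rows of $B$ \emph{close} if they differ in at most $\gamma n/6$ positions. Let $h$ be the largest number of rows close to a single row, including that row itself. For Items 1 and 2, let $\psi:J\to Y$ be a uniformly random injection, and let the $\tau_j$ be independent random signs.

For Item 1, fix any injection $\phi:I\to X$. Let $Z_i$ count the columns $j$ with $a_{ij}b_{\phi(i)\psi(j)}\ne0$. Then $Z_i\le z_i$ and $\E Z_i\ge\gamma z_i$, so $\E\sqrt{Z_i}\ge\gamma\sqrt{z_i}$. By Khintchine's inequality,
\[
\E\Big|\sum_j\tau_ja_{ij}b_{\phi(i)\psi(j)}\Big|\ge\tfrac12\,\E\sqrt{Z_i}\ge\tfrac\gamma2\sqrt{z_i}.
\]
Choose $\sigma_i$ to be the sign of the sum on the left, and add over $i$.

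For Item 2, let $K$ be large in terms of $\gamma$. If $z_i<K$ or $i>n/K$, then $g(z_i,i)\le\sqrt{Kz_i}$, so Item 1 accounts for these rows. Let $I'$ be the set of $i\in I$ with $h<i\le n/K$ and $z_i\ge K$. For $i\in I'$, put
\[
N_i=\big\lfloor\min\{(n/i)^{1/4},\,e^{\gamma z_i/200}\}\big\rfloor\ge2.
\]
Then $\sum_{i\in I'}N_i\le\frac43nK^{-3/4}\le\gamma n/2$. Also, any set of at least $\gamma n/2$ rows of $B$ contains at least $\gamma n/(2h)$ rows no two of which are close, and
\[
\frac{\gamma n}{2h}\ge\frac{\gamma n}{2i}\ge(n/i)^{1/4}\ge N_i.
\]
We can therefore greedily choose disjoint sets $X_i\subseteq X$, $i\in I'$, such that $|X_i|=N_i$ and no two rows of $X_i$ are close.

Fix $i\in I'$, and let $t_x=(a_{ij}b_{x\psi(j)})_{j\in J}$ for $x\in X_i$. For distinct $x,x'\in X_i$, the number of coordinates in which $t_x$ and $t_{x'}$ differ is hypergeometric with mean at least $\gamma z_i/6$. By the Chernoff bound, it is less than $\gamma z_i/12$ with probability at most $e^{-\gamma z_i/48}$. Since $N_i^2e^{-\gamma z_i/48}\le1/2$, with probability at least $1/2$ the vectors $t_x$ are at pairwise distance at least $\sqrt{\gamma z_i/12}$. Their entries are at most $4$ in absolute value.

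We apply Theorem \ref{thm:sudakov} for these choices of $\psi$. For the other choices, the expectation over $\tau$ of the maximum below is nonnegative. As $\log N_i\gtrsim\min\{\log(en/i),z_i\}$, we obtain
\[
\E\max_{x\in X_i}\langle\tau,t_x\rangle\gtrsim\min\big\{\sqrt{z_i\log N_i},\,z_i\big\}\gtrsim g(z_i,i).
\]
Let $\phi(i)$ be a maximizing $x$, and let $\sigma_i=1$. The map $\phi$ is injective because the sets $X_i$ are disjoint. Adding over $i\in I'$ proves Item 2.

For Item 3, let $x_0$ be a row that is close to $h$ rows, and let $\phi$ map $I$ injectively into these rows. Let $Y_0$ be the support of row $x_0$, so $|Y_0|\ge\gamma n\ge|J|$. Now take $\psi:J\to Y_0$ to be a uniformly random injection, and let $\tau_j$ be the sign of $b_{x_0\psi(j)}$. A position of $Y_0$ where rows $\phi(i)$ and $x_0$ agree gives $\tau_jb_{\phi(i)\psi(j)}\ge1$, and any other position gives at least $-2$. Hence
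\[
\mu_i:=\E\big[\tau_jb_{\phi(i)\psi(j)}\big]\ge1-\frac{3\cdot\gamma n/6}{|Y_0|}\ge\frac12,
\]
and $\mu_i$ does not depend on $j$. Taking $\sigma_i$ to be the sign of $\sum_ja_{ij}$, we get $[A,B]\ge\sum_i\mu_i\big|\sum_ja_{ij}\big|$, which suffices.
\end{proof}

\subsection{Putting it all together}

\begin{proof}[Proof of Theorem \ref{thm:spread}]
Take $\gamma$ and a $\gamma$-rich matrix $B$ from Lemma \ref{lem:host}, and take $h$ from Lemma \ref{lem:main}. Put $m=\lfloor\gamma n\rfloor$. Label $V(F)=[n]$ so that the degrees in $F^*$ satisfy $d_1\ge\dots\ge d_n$.

Consider a uniformly random frame in $F$ with $m$ rows and $m$ columns, and index each row by its first vertex. Let $z_i$ be the number of nonzero entries in row $i$, with $z_i=0$ if there is no such row. Lemmas \ref{lem:switch} and \ref{lem:main} give
\begin{equation}\label{eq:random}
\spr(F,G)\gtrsim\sum_i\E\sqrt{z_i}\qquad\text{and}\qquad\spr(F,G)\gtrsim\sum_{i>h}\E\,g(z_i,i).
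\end{equation}

\paragraph{Case 1:} $e(F_0)\ge n^2/1000$. The density of $F_0$ lies in $[1/500,3/4]$, so $\sum_i\E z_i\gtrsim m^2$ by Lemma \ref{lem:host}. As $\sqrt{z_i}\ge z_i/\sqrt m$, we get $\spr(F,G)\gtrsim n^{3/2}$. This suffices by \eqref{eq:CS}.

\paragraph{Case 2:} $e(F_0)<n^2/1000$. By \eqref{eq:reduced}, we have $\Delta(F^*)\le0.504n$ and $e(F^*)\le n^2/200$. Fix an edge $iv$ of $F^*$. The number of pairs $(i',v')$ such that $i,i',v,v'$ are distinct and none of $i'v,iv',i'v'$ is an edge of $F^*$ is at least
\[
(0.496n-3)^2-2e(F^*)\ge n^2/5.
\]
For each such pair, $w[ii';vv']=w(iv)\ne0$. Let $y_i$ be the number of entries of this form in row $i$, with $y_i=0$ if there is no such row. Then $y_i\le\min\{z_i,d_i\}$, and
\[
\E y_i\ge m^2\cdot\frac{d_in^2/5}{n^4}\gtrsim d_i.
\]
By \eqref{eq:concave}, $\E\,g(z_i,i)\gtrsim g(d_i,i)$, and in the same way $\E\sqrt{z_i}\gtrsim\sqrt{d_i}$. Put $D=d_m$. Then \eqref{eq:random} yields
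\begin{equation}\label{eq:tail}
\spr(F,G)\gtrsim n\sqrt D\qquad\text{and}\qquad\spr(F,G)\gtrsim\sum_{i>h}g(d_i,i).
\end{equation}

It remains to account for $\sum_{i\le h}g(d_i,i)$. Put $M=\sum_{i\le h}d_i$. If $M\le100nD$, then this sum is $O(n\sqrt D)$ by \eqref{eq:CS}, and we are done by \eqref{eq:tail}. So assume that $M>100nD$.

At most $nD<0.01M$ edges of $F^*$ have an end outside $[m]$, and at least $M/2$ edges meet $[h]$. So at least $0.49M$ edges lie inside $[m]$ and meet $[h]$. Put each vertex of $[h]\cap[m]$ into a set $U$ independently with probability $1/2$, and let $W=[m]\setminus U$. For some outcome, at least half of these edges join $U$ to $W$.

Now split each of $U$ and $W$ according to membership in $S$, and keep the best of the four combinations. This gives disjoint sets $U\subseteq[h]\cap[m]$ and $W\subseteq[m]$, joined by at least $0.49M/8\ge0.06M$ edges of $F^*$, on all of which $w$ has the same sign.

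Form a frame with rows $(u,u')$, $u\in U$, and columns $(v,v')$, $v\in W$, where the partners $u',v'$ are arbitrary distinct vertices outside $[m]$. Each pair of vertices appears in at most one entry of its matrix in $w$. Hence the terms involving a partner have total absolute value at most $2nD<0.02M$, and the sum of all entries has absolute value at least $0.04M$. By Lemma \ref{lem:switch} and Item 3 of Lemma \ref{lem:main},
\[
\spr(F,G)\ge\frac{M}{100}\ge\frac1{100}\sum_{i\le h}g(d_i,i).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Fix a coloring, and let $G$ consist of the edges of color $1$. Suppose first that the density of $G$ lies outside $[1/4,3/4]$. Averaging over all copies of $F$, we find one with discrepancy at least $e(F)/2\ge e(F^*)/10\ge\Psi(F^*)/20$. Otherwise, Theorem \ref{thm:spread} applies with $\alpha=1/4$. The sums of $f$ over some two copies of $F$ differ by $2\spr(F,G)$, so one of them has discrepancy at least $\spr(F,G)\gtrsim\Psi(F^*)$.
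\end{proof}

\subsection{The upper bound}

We use a random coloring in which every vertex is almost perfectly balanced. Write $f(X)$ for the sum of $f$ over the edges inside $X$, and $f(X,Y)$ for its sum over the edges between $X$ and $Y$.

\begin{lemma}\label{lem:coloring}
For every $n$-vertex graph $F$, there is a coloring $f$ of $K_n$ with the following properties.
\begin{enumerate}
\item $|f(V(K_n))|\le1$, and $\big|\sum_{y\ne x}f(xy)\big|\le2$ for every vertex $x$.
\item For all integers $1\le a\le b\le n$ and all disjoint $X,Y$ with $|X|\le a$ and $|Y|\le b$, we have $|f(X,Y)|\le10b\,g(a,b)$. Also, $|f(X)|\le20b\,g(b,b)$ whenever $|X|\le b$.
\item $\big|\sum_ew(e)f(\pi e)\big|\le24\sum_ig(d_i,1)$ for every bijection $\pi:V(F)\to V(K_n)$, where the $d_i$ are the degrees of $F^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split the vertices into couples, leaving one spare vertex if $n$ is odd. Partition the edges into groups as follows. The 4-cycle between any two couples is a group, and is colored alternately. The two edges from a couple to the spare vertex form a group, and get opposite colors. The edges inside couples are grouped in twos and get opposite colors, with at most one edge left as a group by itself.

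Each group has two admissible colorings. Choose one of them uniformly at random, independently for each group. Item 1 always holds. As the groups have size at most $4$, Hoeffding's inequality gives, for any real coefficients $c_e$,
\begin{equation}\label{eq:hoeffding}
\mathbb P\Big[\Big|\sum_ec_ef(e)\Big|>\lambda\Big]\le2\exp\Big(-\frac{\lambda^2}{8\sum_ec_e^2}\Big).
\end{equation}

For Item 2, the bound $|f(X,Y)|\le ab$ is trivial. Given $a$ and $b$, there are at most $(en/b)^{2b}$ choices of $X,Y$. By \eqref{eq:hoeffding}, each has $|f(X,Y)|>10b\sqrt{a\log(en/b)}$ with probability at most $2(en/b)^{-12b}$. The total failure probability is at most $\sum_b2be^{-10b}<1/2$. The bound on $f(X)$ follows, because $f(X)=2\,\E f(X_1,X_2)$ for a uniformly random partition $X=X_1\cup X_2$.

For Item 3, label $V(F)=[n]$ so that $d_1\ge\dots\ge d_n$. Let $E_j$ be the set of edges of $F^*$ whose larger end lies in $[2^j,2^{j+1})$. Then $|E_j|\le2^jd_{2^j}$, so the contribution of $E_j$ is at most $2\cdot2^jd_{2^j}$ in absolute value. This contribution depends only on the images of fewer than $2^{j+1}$ vertices. By \eqref{eq:hoeffding} and a union bound, its absolute value exceeds $12\cdot2^j\sqrt{d_{2^j}\log(en)}$ for some $\pi$ with probability at most
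\[
n^{2^{j+1}}\cdot2(en)^{-4.5\cdot2^j}.
\]
These probabilities sum to less than $1/2$. Finally, $\sum_j2^jg(d_{2^j},1)\le2\sum_ig(d_i,1)$ by monotonicity.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Use the coloring of Lemma \ref{lem:coloring}. As $F_0(uv)=w(uv)+\mathbf 1_S(u)+\mathbf 1_S(v)$, Items 1 and 3 show that every copy of $F_0$ has discrepancy at most $24\sum_ig(d_i,1)+2s$. Since $S$ is a clique in $F^*$, we have $s\le\sum_ig(d_i,1)+1$. By Item 1, passing to the complement changes the discrepancy by at most $1$.
\end{proof}

\section{Minimum degree, average degree and factors}

In this section we prove Theorems \ref{thm:mindeg}--\ref{thm:components}. The following lemma is a convenient way to bound $\Psi$ from below.

\begin{lemma}\label{lem:psi}
Let $a>0$ and $0<b\le n$. If an $n$-vertex graph $H$ satisfies $\sum_v\min\{d(v),a\}\ge ab$, then $\Psi(H)\ge b\,g(a,b)$.
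\end{lemma}

\begin{proof}
Let $d_1\ge\dots\ge d_n$ be the degrees of $H$. Scale down the numbers $\min\{d_i,a\}$ to obtain $x_1\ge\dots\ge x_n$ with sum $ab$. Then $x_i\le\min\{a,ab/i\}$. For $x_i>0$ we have
\[
\frac{\log(en/i)}{x_i}\ge\frac{\log(en/b)}{a}.
\]
This is clear for $i\le b$, and for $i>b$ it holds because $y\log(en/y)$ increases on $(0,n]$. Hence $g(d_i,i)\ge g(x_i,i)\ge x_i\,g(a,b)/a$. Now add over $i$.
\end{proof}

\subsection{Minimum degree: Proof of Theorem \ref{thm:mindeg}}\label{sec:mindeg}

Put $\delta'=\lceil\eps n\rceil-1$, so that $\eps n/2\le\delta'\le\eps n$. The condition $\Delta(F)\le(1-\eps)n$ says that $\overline F$ has minimum degree at least $\delta'$. Replacing $\eps n$ by $\delta'$ changes $b\,g(a,b)$ by at most a constant factor, so we redefine $a=\min\{\delta,\delta'\}$ and $b=\max\{\delta,\delta'\}$.

\paragraph{The lower bound.} The graphs $F_0$ and $\overline{F_0}$ have minimum degrees at least $\delta_1$ and $\delta_2$ respectively, where $(\delta_1,\delta_2)$ is $(a,b)$ or $(b,a)$. If $s\le\delta_1/2$, then each of the at least $n/2$ vertices outside $S$ has degree at least $a/2$ in $F^*$. So $\Psi(F^*)\gtrsim n\sqrt a=n\,g(a,n)\ge b\,g(a,b)$.

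Now let $s>\delta_1/2$. Every vertex of $S$ has degree at least $\delta_2$ in $F^*$, since its non-neighbors in $F_0$ are its neighbors in $F^*$. We claim that
\[
\sum_v\min\{d_{F^*}(v),a\}\ge ab/2.
\]
If $\delta_1=b$, then the vertices of $S$ already contribute this much. If $\delta_1=a$, choose $S'\subseteq S$ of size $\lceil a/2\rceil$. Each vertex has at most $a$ neighbors of $F^*$ in $S'$, and these numbers add up to at least $|S'|b$. This proves the claim. Lemma \ref{lem:psi} now gives $\Psi(F^*)\ge\frac b2g(a,b)$. In both cases, we conclude by Theorem \ref{thm:main}.

\paragraph{The upper bound.} We construct a graph $F$ with all degrees in $[a,n-1-b]$, and a coloring in which all copies of both $F$ and $\overline F$ have discrepancy $O(b\,g(a,b))$. One of these two graphs satisfies the required degree conditions.

Suppose first that $b\le n/10$. Take disjoint sets $S_1,S_2$ of size $a$ and $T_1,T_2$ of size $b$, and put $Q=S_1\cup S_2$. For $i=1,2$, join every vertex of $S_i$ to every vertex outside $Q\cup T_i$. The degrees of the resulting graph $F$ are $a$, $2a$ and $n-2a-b$, all of which lie in $[a,n-1-b]$. For any placement of these sets in $K_n$,
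\[
\sum_{e\in E(F)}f(e)=\sum_{x\in Q}\sum_{y\ne x}f(xy)-2f(Q)-f(S_1,T_1)-f(S_2,T_2).
\]
For the coloring of Lemma \ref{lem:coloring}, this is $O\big(a+a\,g(a,a)+b\,g(a,b)\big)=O(b\,g(a,b))$. The discrepancy of the complement differs by at most $1$.

Now suppose that $b>n/10$, so that a bound of $O(n\sqrt a)$ suffices. Here we use the construction from \cite{CGK}. Put $d=a$ if $an$ is even, and $d=a+1$ otherwise. Some graph has all its degrees in $[a,n-1-b]$, and it cannot be $a$-regular if $an$ is odd. Hence $d\le n-1-b$ and $d\le n/2$.

For every $1\le d\le n/2$ with $dn$ even, there is a $d$-regular $n$-vertex graph $F$ whose adjacency eigenvalues, other than the largest, are $O(\sqrt d)$ in absolute value. This is trivial for $d\le2$, and holds for a random regular graph with positive probability otherwise \cite{CGJ,TY}. Color by $f(xy)=\chi_x\chi_y$, where $\chi\in\{\pm1\}^n$ and $|\sum_x\chi_x|\le1$. A copy of $F$ with adjacency matrix $A$ has discrepancy $\frac12|\chi^TA\chi|=O(n\sqrt d)$. As $|f(V(K_n))|\le n/2$, the same bound holds for $\overline F$. \qed

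\subsection{Average degree: Proof of Theorem \ref{thm:avgdeg}}

For the upper bound, let $F$ be the disjoint union of a clique on $r=\lceil\sqrt{dn}\rceil+1$ vertices and a path on the other vertices, a variant of an example in \cite{CGK}. Lemma \ref{lem:coloring} gives $t(F)\le20r\,g(r,r)+n$, which is of the required order.

For the lower bound, Theorem \ref{thm:mindeg} gives $t(F)=\Omega(\eps n)$. We next show that $e(F^*)=\Omega_\eps(dn)$. Let $\delta'=\lceil\eps n\rceil-1$ as before. If $F_0=F$, then $2e(F^*)\ge s\delta'$, and so $e(F)\le e(F^*)+sn\le5e(F^*)/\eps$. If $F_0=\overline F$, then $F_0$ has minimum degree at least $\delta'$. In this case either $S$ is a clique of $F^*$ of size at least $\delta'/2$, or at least $n/2$ vertices have degree at least $\delta'/2$ in $F^*$. Either way, $e(F^*)=\Omega_\eps(n^2)$.

Put $r=\sqrt{e(F^*)}$. If fewer than $r/2$ vertices have degree at least $r$ in $F^*$, then they span at most $r^2/8$ edges, so the degrees of the other vertices add up to at least $r^2/2$. Thus in all cases $\sum_v\min\{d_{F^*}(v),r\}\ge r^2/2$. By Lemma \ref{lem:psi} and the monotonicity of $r\,g(r,r)$,
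\[
\Psi(F^*)\ge\tfrac r2\,g(r,r)=\Omega_\eps\Big((dn)^{3/4}\sqrt{\log(en/d)}\Big).
\]
Theorem \ref{thm:main} completes the proof. \qed

\subsection{Small components: Proof of Theorem \ref{thm:components}}

Fix a coloring, and let $G$ consist of the edges of color $1$. As before, we may assume that $G$ has density in $[1/4,3/4]$, since otherwise some copy has discrepancy at least $e(F)/2$. Take $\gamma$ and $B$ from Lemma \ref{lem:host}. If $k>\gamma n/4$, then $\log(en/k)=O(1)$, and the result follows from Theorem \ref{thm:main} because $F^*=F$.

So let $k\le\gamma n/4$. Group the components into classes of at most $\gamma n/2$ vertices, all but at most one of which have at least $\gamma n/4$ vertices. There are $O(1)$ classes, so some class $P$ carries a constant fraction of $\sum_vg(d(v),k)$. By \eqref{eq:concave}, a random partition shows that we can write $P=U\cup W$ with
\[
\sum_{u\in U}g(d_W(u),k)\ge\frac14\sum_{v\in P}g(d(v),k).
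\]
Let $P'$ and $P''$ be disjoint sets, each a union of two other classes of size at least $\gamma n/4$. Form a frame whose rows pair the vertices of $U$ with vertices of $P'$, and whose columns pair the vertices of $W$ with vertices of $P''$. There are no edges between any two of $P,P',P''$. So the matrix $A$ of this frame is the adjacency matrix between $U$ and $W$. It is a block-diagonal $0/1$ matrix, and each block has at most $k$ rows and $k$ columns.

Process the blocks one at a time. Let $A'$ be the current block, and let $B'$ be obtained from $B$ by deleting the rows and columns used by earlier blocks. Then $B'$ is $\gamma/2$-rich. Number the rows of $A'$ by $1,2,\dots$, and apply Lemma \ref{lem:main} with $\gamma/2$. Item 3 applies to the first $h$ rows and Item 2 to the rest. Since the entries are nonnegative, we get
\[
[A',B']\gtrsim\sum_{i\le h}z_i+\sum_{i>h}g(z_i,i)\ge\sum_ig(z_i,k).
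\]
The values for different blocks add up, because $A$ vanishes outside the blocks. Hence $[A,B]\gtrsim\sum_vg(d(v),k)$, and Lemma \ref{lem:switch} gives the lower bound.

For tightness, every $K_k$-factor has discrepancy at most $20n\,g(k,k)$ in the coloring of Lemma \ref{lem:coloring}. \qed

\section{Proof of Theorem \ref{thm:hard}}

A \emph{weighted graph} is a finite set $\Lambda$ with a symmetric probability distribution $\omega$ on $\Lambda\times\Lambda$. We write $\mu$ for the marginal of $\omega$, and discard points of measure zero. We use the Small-Set Expansion Hypothesis only through the following theorem of Raghavendra, Steurer and Tulsiani.

\begin{theorem}[{\cite[Theorem 3.5]{RST}}]\label{thm:RST}
Assume the Small-Set Expansion Hypothesis. For every small enough $\eps>0$, every integer $q\ge2$ and every $\xi>0$, it is NP-hard to distinguish between the following cases for a weighted graph.
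\begin{description}
\item[Yes:] $\Lambda$ has a partition into $q$ parts of measure $1/q$ such that the pairs joining different parts have total weight at most $2\eps$.
\item[No:] $\omega(Y\times Y)\le\mu(Y)^{1+\eps/4}+\xi$ for every $Y\subseteq\Lambda$.
\end{description}
\end{theorem}

In \cite{RST}, the No case is stated with the Gaussian noise stability $\Gamma_{1-\eps/2}(\mu(Y))$. The form above follows from the hypercontractive bound $\Gamma_\rho(\mu)\le\mu^{2/(1+\rho)}$.

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Fix a small enough $\eps\le c_0/20$, with $c_0$ from Theorem \ref{thm:components}, and put $\theta=\eps/4$. Let $\eta>0$ be arbitrary. Choose $k$ large in terms of $\eps$ and $\eta$, and put
\[
r=\lfloor k^{\theta/5}\rfloor,\qquad\xi=\frac1{kr},\qquad d=\lceil4\eta^{-2}\log k\rceil,\qquad q=\lceil2e^{1000d}\rceil.
\]
Given $(\Lambda,\omega)$, let $n\ge|\Lambda|^8$ be a multiple of $k$ that is large in terms of these constants and polynomial in $|\Lambda|$. Put $m=dn$. We construct a random graph $F$ on $[n]$ such that, with probability at least $0.8$, we have $t(F)\ge c_0m/4$ in the Yes case and $t(F)\le4\eta m$ in the No case. As $\eta$ is arbitrary, this proves the theorem.

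Partition $[0,1)$ into intervals $I_y$ of length $\mu(y)$, $y\in\Lambda$, and also into intervals $J_1,\dots,J_n$ of length $1/n$. To sample a \emph{child} of $z\in\Lambda$, choose $y$ with probability $\omega(z,y)/\mu(z)$, choose a uniform point of $I_y$, and output the index $v$ for which $J_v$ contains this point. A \emph{random pair} consists of two independent children $u,v$ of a point $z$ drawn from $\mu$. Each of $u$ and $v$ is uniform on $[n]$. Sample $m$ independent random pairs, and let $F$ be the simple graph that they form.

Few pairs are lost in this way. With probability at least $1-2|\Lambda|n^{-1/4}=1-o(1)$, both points $y$ used for a given pair have measure at least $n^{-1/4}$. Given such points, the two children are independent, and each takes any fixed value with probability at most $n^{-3/4}$. The pair is then a loop or a repeat of another pair with probability at most $n^{-3/4}+2mn^{-3/2}=o(1)$. So with probability $1-o(1)$, only $o(m)$ pairs are loops or repeats.

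\paragraph{The Yes case.} Assign each $v\in[n]$ to the part containing the point $y$ for which $I_y$ contains the left end of $J_v$. At most $|\Lambda|$ of the intervals $J_v$ meet more than one $I_y$. Hence each part receives at most $2n/q$ vertices, and a random pair joins two different parts with probability at most $4\eps+o(1)$. By Chebyshev's inequality, with probability $1-o(1)$ at most $5\eps m$ edges of $F$ do so. Deleting them leaves a graph $F'$ with $e(F')\ge m/2$ whose components have at most $2n/q$ vertices.

Each degree in $F$ is at most a sum of two $\mathrm{Bin}(m,1/n)$ variables, so $\E\,d_F(v)^2\le8d^2$. The degrees that exceed $1000d$ therefore have expected sum at most $0.008m$, and with probability at least $0.9$ their sum is at most $0.08m$. For all other vertices, $g(d_{F'}(v),2n/q)=d_{F'}(v)$ by the choice of $q$. Theorem \ref{thm:components} gives $t(F')\ge c_0m/2$. Thus $t(F)\ge t(F')-5\eps m\ge c_0m/4$.

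\paragraph{The No case.} Let $R$ be a symmetric $k\times k$ matrix of signs such that $|\mathbf 1_X^TR\mathbf 1_Y|\le\eta r^2$ for all $X,Y\subseteq[k]$ of size at most $r$. A random such matrix fails with probability at most $(k+1)^{2r}\cdot2e^{-\eta^2r^2/4}<1$, by Hoeffding's inequality. (This is the standard construction of a two-source extractor.) Any vector $P\in[0,1/r]^k$ with sum at most $1$ is a convex combination of vectors $\mathbf 1_X/r$ with $|X|\le r$. For such $P$ we therefore have
\begin{equation}\label{eq:flat}
|P^TRP|\le\eta.
\end{equation}

Split $V(K_n)$ into $k$ equal classes, and give the color $R_{xx'}$ to the edges with ends in classes $x$ and $x'$. A copy of $F$ defines a map $\phi:[n]\to[k]$ with fibers of equal size. Its discrepancy is within $o(m)$ of $|\Sigma_\phi|$, where $\Sigma_\phi$ is the sum of $R_{\phi(u)\phi(v)}$ over the sampled pairs. For fixed $\phi$, Hoeffding's inequality gives
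\[
\mathbb P\big[|\Sigma_\phi-\E\Sigma_\phi|>\eta m\big]\le2e^{-\eta^2m/2}\le2k^{-2n}.
\]
There are at most $k^n$ maps $\phi$, so it suffices to show that $|\E\Sigma_\phi|\le2\eta m$ for each of them.

Let $P_z$ be the distribution of $\phi(u)$ for a child $u$ of $z$. Then $\E\Sigma_\phi=m\,\E_z[P_z^TRP_z]$. For $x\in[k]$, let $p_x(y)$ be the fraction of $I_y$ covered by the intervals $J_v$ with $\phi(v)=x$. Put
\[
Z_x=\{z:P_z(x)>1/r\},\qquad Y_x=\{y:p_x(y)>1/r^2\}.
\]
Both $P_z(x)$ and $p_x(y)$ have mean $1/k$ under $\mu$, so $\mu(Z_x)\le r/k$ and $\mu(Y_x)\le r^2/k$. Applying the No condition to $Z_x\cup Y_x$, and using $r^5\le k^\theta$, we get
\[
\E_z\big[P_z(x)\mathbf 1_{z\in Z_x}\big]\le\omega(Z_x\times Y_x)+\frac{\mu(Z_x)}{r^2}\le\Big(\frac{2r^2}{k}\Big)^{1+\theta}+\xi+\frac1{kr}\le\frac6{kr}.
\]
So the coordinates of $P_z$ that exceed $1/r$ have expected total mass at most $6/r$. Setting them to zero changes $P_z^TRP_z$ by at most twice their mass. By \eqref{eq:flat}, $|\E\Sigma_\phi|\le(\eta+12/r)m\le2\eta m$, as required.
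\end{proof}

\section{Concluding remarks}

The lower bound of Theorem \ref{thm:main} extends to any fixed number $q$ of colors: some copy of $F$ has at least $e(F)/q+\Omega_q(\Psi(F^*))$ edges of one color. Indeed, if some color has density at least $1/q+1/(2q^2)$, then this follows by averaging. Otherwise, Theorem \ref{thm:spread} applies to the first color with $\alpha=1/(2q)$. In some copy, the number of edges of that color then differs from $e(F)/q$ by $\Omega_q(\Psi(F^*))$. If the difference is negative, another color is in excess by at least a $1/(q-1)$ fraction of it.

Theorem \ref{thm:main} estimates $t(F)$ within a factor of $O(\sqrt{\log n})$, while Theorem \ref{thm:hard} conditionally rules out only constant factors. An improved estimate would have to distinguish between regular graphs of the same degree, and the proof of Theorem \ref{thm:hard} indicates that the expansion of small sets is relevant.

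\begin{problem}
Can $t(F)$ be approximated within a factor of $o(\sqrt{\log n})$ in polynomial time?
\end{problem}

\end{document}
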